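\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{url}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Auxetic paths in lattice coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borcea and Streinu proved that a deformation of a periodic framework is auxetic exactly when the Gram matrix of a basis of periods has a positive semidefinite derivative at all times. We give a proof of a few lines, valid in every dimension, which treats both implications at once. Each of the two conditions says that a vector with fixed lattice coordinates never gets shorter. The mean value theorem is the only tool needed.
\end{abstract}

\section*{Introduction}

A material is called {\em auxetic} if it grows wider when it is pulled. In elasticity, this response is recorded by negative Poisson's ratios \cite{ENHR,L}. For periodic bar-and-joint frameworks, Borcea and Streinu \cite{BS} gave a geometric definition: the linear map which returns the lattice of periods to any earlier position must be a {\em contraction}. Their main theorem \cite[Theorem 1]{BS} converts this condition on pairs of moments into a condition on single moments, namely that the Gram matrix of a lattice basis has a {\em positive semidefinite} derivative.

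The purpose of this note is to give a simpler proof of that theorem, at full strength, by following the length of one vector at a time.

The only earlier proof known to us is the original one. It handles the two implications by different arguments, the longer of which uses integration, polar decompositions and positive square roots of matrices. The criterion is quoted in \cite{BS3} and serves as the definition of auxeticity in \cite{BS4,BS5}. Himmelmann and Evans \cite{HE} work with the contraction form, which they test through eigenvalue estimates. Reddy \cite{R} gives an equivalent definition that does not refer to a lattice; we know that report only from its abstract and table of contents, and make no comparison with its arguments.

\medskip
Section~\ref{sec:frameworks} fixes the notation. The proof is in Section~\ref{sec:criterion}, followed by a comparison with the original and an account of the ideas it borrows. In Section~\ref{sec:expansive} we read off from it the known relation between expansive and auxetic paths, and illustrate this on a honeycomb.

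\section{Periodic frameworks and lattice coordinates}
\label{sec:frameworks}

The setting is that of \cite{BS1,BS}. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm of $\R^d$.

\medskip\noindent
{\bf Periodic framework.}
Let $G=(V,E)$ be an infinite, simple, locally finite graph, and let $\Gamma\simeq\Z^d$ be a group of automorphisms of $G$ acting freely, with finitely many vertex orbits. A {\em periodic framework} $(G,\Gamma,p,\pi)$ is given by a map $p:V\to\R^d$ which separates the two ends of each edge, and an isomorphism $\pi$ of $\Gamma$ onto a lattice of rank $d$ in $\R^d$, such that
$$ p(\gamma v)=p(v)+\pi(\gamma) \qquad (\gamma\in\Gamma,\ v\in V). $$

\noindent
{\bf Deformation path.}
A {\em deformation path} is a family $(G,\Gamma,p_\tau,\pi_\tau)$ of periodic frameworks, depending differentiably on a parameter $\tau$ in an open interval $I$, along which every edge keeps its length.

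\medskip\noindent
{\bf Lattice coordinates and Gram matrix.}
Fix a basis $\gamma_1,\dots,\gamma_d$ of $\Gamma$, and let $\Lambda_\tau$ be the matrix with columns $\pi_\tau(\gamma_i)$. It is invertible, because the lattice spans $\R^d$. The vector with {\em lattice coordinates} $x\in\R^d$ at time $\tau$ is $\Lambda_\tau x$. The {\em Gram matrix} of the basis is
$$ \omega(\tau)=\Lambda_\tau^t\Lambda_\tau . $$

\section{The criterion for auxetic paths}
\label{sec:criterion}

We recall the two conditions to be compared and then prove their equivalence.

\medskip\noindent
{\bf Auxetic path.}
For $\tau_1<\tau_2$ in $I$, let $T_{\tau_2\tau_1}$ be the linear operator determined by $T_{\tau_2\tau_1}\circ\pi_{\tau_2}=\pi_{\tau_1}$, that is, by
\begin{equation}\label{eq:T}
T_{\tau_2\tau_1}\Lambda_{\tau_2}=\Lambda_{\tau_1}.
\end{equation}
As in \cite{BS}, the path is {\em auxetic} if each of these operators is a {\em contraction}, meaning that $|T_{\tau_2\tau_1}y|\le |y|$ for all $y\in\R^d$.

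\medskip\noindent
{\bf Positive semidefinite matrix.}
A symmetric matrix $A$ is {\em positive semidefinite} if $\langle Ax,x\rangle\ge 0$ for all $x\in\R^d$.

\begin{theorem}[Borcea and Streinu]\label{thm:main}
A deformation path of a periodic framework in $\R^d$ is auxetic if and only if the derivative $\dot\omega(\tau)$ is positive semidefinite for every $\tau\in I$.
\end{theorem}

\noindent
{\em Proof:}\ For $x\in\R^d$, put
$$ q_x(\tau)=|\Lambda_\tau x|^2=\langle\omega(\tau)x,x\rangle . $$
Every vector of $\R^d$ has the form $\Lambda_{\tau_2}x$, and by (\ref{eq:T}) the operator $T_{\tau_2\tau_1}$ sends it to $\Lambda_{\tau_1}x$. So this operator is a contraction exactly when $q_x(\tau_1)\le q_x(\tau_2)$ for all $x$. Therefore
\begin{align}
\mbox{the path is auxetic}
&\iff q_x \mbox{ is non-decreasing for all } x \label{eq:monotone}\\
&\iff \dot q_x(\tau)=\langle\dot\omega(\tau)x,x\rangle\ge 0 \mbox{ for all } x \mbox{ and } \tau, \nonumber
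\end{align}
since a differentiable function on an interval is non-decreasing exactly when its derivative is non-negative. \qed

\medskip\noindent
{\bf Commentary and comparison.}
For necessity, the proof in \cite{BS} chooses a base time $0$ and introduces the operators $D_\tau=\Lambda_\tau\Lambda_0^{-1}$. It shows that $\dot D_0+\dot D_0^t$ is positive semidefinite and passes to $\dot\omega(0)$ by a congruence. For sufficiency, it integrates $\dot\omega$ between two moments, obtaining a positive semidefinite difference $P=\omega_1-\omega_0$ of Gram matrices. It then puts both lattice bases in polar form and bounds the norm of the comparison operator by computing with $\omega_1^{-1/2}(\omega_1-P)\omega_1^{-1/2}$.

The proof above has no base time, auxiliary operators or integration. It also has no matrix square roots or polar forms, and so does not depend on the spectral theorem. The saving comes from testing the contraction on $\Lambda_{\tau_2}x$ instead of $x$. This cancels the inverse in $T_{\tau_2\tau_1}=\Lambda_{\tau_1}\Lambda_{\tau_2}^{-1}$ and leaves a chain of equivalences, so the converse needs no argument of its own. Beyond the definitions, only the derivative test for monotonicity is used. That test follows from the mean value theorem and does not require $\dot\omega$ to be continuous.

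\medskip\noindent
{\bf Sources of the ideas.}
The ingredients are all known. A non-decreasing squared length, namely $|D_\tau x|^2$, already appears in the necessity half of the proof in \cite{BS}. Measuring lengths through $\omega$ in lattice coordinates is standard in crystallography, and is done for periodic frameworks in \cite{BS2}. In continuum mechanics, the same formula gives the squared length of a material line element in terms of the right Cauchy--Green tensor \cite{G}. The comparison of two moments is the elementary invertible case of Douglas's lemma \cite{D}, by which $B^tB-A^tA$ is positive semidefinite if and only if $A=TB$ for some contraction $T$. Our proof does not invoke that lemma. What this note adds is the observation that the functions $q_x$ carry the whole theorem.

\section{Expansive paths and a planar case study}
\label{sec:expansive}

The middle condition in (\ref{eq:monotone}) is convenient in its own right, as the following two applications show.

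\medskip\noindent
{\bf Expansive path.}
A path is {\em expansive on} a set $W\subset V$ if $|p_\tau(u)-p_\tau(v)|$ is non-decreasing in $\tau$ for all $u,v\in W$. It is {\em expansive} if this holds for $W=V$.

\begin{corollary}\label{cor:orbit}
Let $W$ be any one vertex orbit. A deformation path is auxetic if and only if it is expansive on $W$. In particular, expansive paths are auxetic.
\end{corollary}

\noindent
{\em Proof:}\ The squared distances between vertices of $W$ are exactly the functions $q_n$ with $n\in\Z^d$. By (\ref{eq:monotone}), they are non-decreasing along an auxetic path. Conversely, if $q_x(\tau_1)\le q_x(\tau_2)$ holds for all integer vectors $x$, then it holds for rational $x$ by homogeneity and for real $x$ by continuity. Now apply (\ref{eq:monotone}) again. \qed

\medskip\noindent
{\bf Remark.}
The last assertion, and the density argument used for it, are from \cite[Theorem 3]{BS}.

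\medskip\noindent
{\bf A honeycomb with unit bars.}
This family is a standard example \cite{BS,HE}. For $\tau\in(0,\pi)$, take
$$ \Lambda_\tau=\begin{pmatrix} 1-\cos\tau & 1-\cos\tau\\ \sin\tau & -\sin\tau \end{pmatrix}. $$
For $n\in\Z^2$, place a vertex $w_n$ at $\Lambda_\tau n$ and a vertex $b_n$ at $(1,0)+\Lambda_\tau n$. Join $w_n$ to $b_n$, $b_{n-(1,0)}$ and $b_{n-(0,1)}$. The edge vectors $(1,0)$ and $(\cos\tau,\mp\sin\tau)$ have unit length, so this is a deformation path (the definition allows bars to cross). We find
$$ q_x(\tau)=(x_1+x_2)^2(1-\cos\tau)^2+(x_1-x_2)^2\sin^2\tau . $$
Both terms are non-decreasing on $(0,\pi/2)$, so the path is auxetic there. The choice $x=(1,-1)$ shows that it is not auxetic on any subinterval of $(\pi/2,\pi)$. On $(0,\pi/3)$, the distance from $w_{(0,0)}$ to $b_{(-1,-1)}$ equals $2\cos\tau-1$ and decreases. Hence, on that interval, the path is auxetic without being expansive.

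\section{Conclusions}

The contraction definition of an auxetic path and the positive semidefinite criterion express one property: no vector with constant lattice coordinates loses length. The first states it by comparing values of the squared length, and the second by giving the sign of its derivative. The theorem of Borcea and Streinu is thus the derivative test of one-variable calculus, applied to each such vector.

\begin{thebibliography}{99}

\bibitem{BS1} C.~S. Borcea and I. Streinu, Periodic frameworks and flexibility, {\em Proc. R. Soc. A} 466 (2010), 2633--2649.

\bibitem{BS2} C.~S. Borcea and I. Streinu, Frameworks with crystallographic symmetry, {\em Phil. Trans. R. Soc. A} 372 (2014), 20120143.

\bibitem{BS} C.~S. Borcea and I. Streinu, Geometric auxetics, {\em Proc. R. Soc. A} 471 (2015), 20150033. Theorem numbers refer to arXiv:1501.03550.

\bibitem{BS3} C.~S. Borcea and I. Streinu, Liftings and stresses for planar periodic frameworks, {\em Discrete Comput. Geom.} 53 (2015), 747--782.

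\bibitem{BS4} C.~S. Borcea and I. Streinu, New principles for auxetic periodic design, {\em SIAM J. Appl. Algebra Geom.} 1 (2017), 442--458.

\bibitem{BS5} C.~S. Borcea and I. Streinu, Auxetic regions in large deformations of periodic frameworks, arXiv:1805.10687 (2018).

\bibitem{D} R.~G. Douglas, On majorization, factorization, and range inclusion of operators on Hilbert space, {\em Proc. Amer. Math. Soc.} 17 (1966), 413--415.

\bibitem{ENHR} K.~E. Evans, M.~A. Nkansah, I.~J. Hutchinson and S.~C. Rogers, Molecular network design, {\em Nature} 353 (1991), 124.

\bibitem{G} M.~E. Gurtin, {\em An Introduction to Continuum Mechanics}, Academic Press, 1981.

\bibitem{HE} M. Himmelmann and M.~E. Evans, Robust geometric modeling of 3-periodic tensegrity frameworks using Riemannian optimization, arXiv:2303.13140 (2023).

\bibitem{L} R. Lakes, Foam structures with a negative Poisson's ratio, {\em Science} 235 (1987), 1038--1040.

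\bibitem{R} N. Reddy, Generalizing auxeticity to aperiodic networks, MIT SPUR final paper, 2018. \url{https://klein.mit.edu/research/undergraduate/spur/documents/2018Reddy.pdf}

\end{thebibliography}

\end{document}
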